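\documentclass[11pt,reqno]{amsart}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wst}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Relaxation of the stationary Euler equations]{The relaxation of the stationary incompressible Euler equations in two dimensions}
\author{Claude}
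\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the weak limits, together with their Reynolds stresses, of bounded sequences of weak stationary Euler flows on the two-dimensional torus. For flows of prescribed speed the relaxation is given by one explicit matrix inequality, and every measurable subsolution satisfying it is a limit of exact solutions. This determines the quasiconvex hull left open by Choffrut and Sz\'ekelyhidi. If the speed is only required to be bounded, a stress $R\geq0$ occurs with mean velocity $v$ precisely when the averaged equations hold and $(\tr R)\,v\otimes v\leq\kappa R$ for some constant $\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

A weak limit of solutions of the Euler equations need not be a solution, because oscillations leave behind a Reynolds stress. To decide which stresses occur is the deterministic form of the closure problem of turbulence, and the answer marks the exact range of validity of the $h$-principle. For time-dependent flows, the work of De Lellis and Sz\'ekelyhidi \cite{DS09,DS10} and of Sz\'ekelyhidi and Wiedemann \cite{SW} shows that positivity of the stress is essentially the only restriction; see the survey \cite{DS22}.

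In this paper we solve the corresponding problem for the stationary equations
\begin{equation}\label{e:euler}
\dv(v\otimes v)+\nabla p=0,\qquad \dv v=0
\end{equation}
on $\T^2=\R^2/\mathbb Z^2$. By a \emph{stationary flow} we mean a field $v\in L^\infty(\T^2;\R^2)$ which solves \eqref{e:euler} in the sense of distributions for some $p$. A sequence $v_k$, bounded in $L^\infty$, is said to \emph{generate} the pair $(v,R)$ if
\[
v_k\wst v,\qquad v_k\otimes v_k\wst v\otimes v+R\qquad\text{in }L^\infty(\T^2).
\]
The Reynolds stress $R$ is then symmetric and positive semidefinite. If the $v_k$ are stationary flows, then for some $p$
\begin{equation}\label{e:reynolds}
\dv(v\otimes v+R)+\nabla p=0,\qquad\dv v=0.
\end{equation}

The $h$-principle for \eqref{e:euler} is due to Choffrut and Sz\'ekelyhidi \cite{CS}. They showed that a smooth stationary flow $v_0$ on $\T^d$ is a weak limit of stationary flows with $|v_k|^2=e$, for any smooth $e>|v_0|^2$. For $d\geq3$ they found that the relaxation of the underlying differential inclusion is the convex hull, as it is for time-dependent flows. For $d=2$ they constructed an open subset of the relaxation and proved that the relaxation is smaller than the convex hull. The problem of identifying it was left open \cite[Section 6]{CS}.

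The answer is expressed by the symmetric $3\times3$ matrix
\begin{equation}\label{e:Gamma}
\Gamma(v,R)=\begin{pmatrix}R&(\cof R)v\\[2pt] \bigl((\cof R)v\bigr)^{\top}&\det(R+v\otimes v)\end{pmatrix},
\qquad \cof R=(\tr R)\,\Id-R.
\end{equation}

\begin{theorem}\label{t:main}
Let $e\in C(\T^2)$ be positive, and let $(v,R)$ be bounded and measurable, with $R$ symmetric. The following are equivalent.
\begin{enumerate}
\item[(a)] The pair $(v,R)$ is generated by stationary flows $v_k$ with $|v_k|^2=e$ a.e.
\item[(b)] The pair $(v,R)$ solves \eqref{e:reynolds}, and almost everywhere
\[
|v|^2+\tr R=e,\qquad\Gamma(v,R)\geq0.
\]
\end{enumerate}
\end{theorem}

No regularity and no strict inequality is required in (b). Suppose that $R$ has eigenvalues $\lambda_1,\lambda_2>0$ and that $v$ has components $v_1,v_2$ along the principal axes. Then the inequality in (b) reads
\begin{equation}\label{e:axes}
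\Bigl(\frac{\lambda_2}{\lambda_1}\Bigr)^2v_1^2+\Bigl(\frac{\lambda_1}{\lambda_2}\Bigr)^2v_2^2\leq e .
\end{equation}
Thus a strongly anisotropic stress has to be almost aligned with the mean flow. This effect persists when the speed is not prescribed, and here too we obtain a necessary and sufficient condition.

\begin{theorem}\label{t:bounded}
Let $(v,R)$ be a bounded measurable solution of \eqref{e:reynolds} with $R\geq0$. Then $(v,R)$ is generated by a sequence of stationary flows if and only if there is a constant $\kappa\geq0$ such that
\begin{equation}\label{e:kappa}
(\tr R)\,v\otimes v\leq\kappa R\qquad\text{a.e. in }\T^2.
\end{equation}
More precisely, if the generating flows satisfy $|v_k|\leq M$, then \eqref{e:kappa} holds with $\kappa=4M^2$. Conversely, if \eqref{e:kappa} holds, they can be chosen with
\[
|v_k|^2\leq\bigl\||v|^2+\tr R\bigr\|_{L^\infty}+\kappa.
\]
\end{theorem}

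For example, the constant pair $v=e_2$, $R=e_1\otimes e_1$ is not generated by any bounded sequence of stationary flows. The theorem determines the least possible $M^2$ up to a factor $5$; we do not compute its exact value. The uniform bound matters. Applying the theorem to $R+\eta\,\Id$ and letting $\eta\downarrow0$, one reaches every bounded solution of \eqref{e:reynolds} with $R\geq0$, in the sense of distributions, by flows bounded in $L^2$.

The matrix $\Gamma$ has a simple meaning. For flows of prescribed speed it is the covariance matrix of the fluctuations of velocity and pressure. In particular the mean energy flux is determined by $v$, $p$ and $R$. This has a consequence for Bernoulli's law, according to which $\dv\bigl((p+\frac12|v|^2)v\bigr)=0$ for smooth flows.

\begin{corollary}\label{c:flux}
Let $v_k$ be as in Theorem \ref{t:main}(a), and normalize all pressures to have mean zero. Then
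\[
\bigl(p_k+\tfrac e2\bigr)v_k\rightharpoonup\bigl(p+\tfrac e2\bigr)v+(\cof R)v\qquad\text{in }L^2(\T^2).
\]
Unless $Rv$ is parallel to $v$ almost everywhere, the total variation of the energy defect $\dv\bigl((p_k+\frac e2)v_k\bigr)$ tends to infinity.
\end{corollary}

Here a distribution which is not a measure has infinite total variation.

\medskip

We mention some related work. In three dimensions, H\"older continuous stationary flows were constructed by Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas \cite{EPP}. In the plane, Tione \cite{Ti} studied exact and approximate stationary flows without pressure, treating them as an inclusion for $3\times2$ matrices and using the weak continuity of the determinant. For the porous media equation, hulls and relaxations have been computed in \cite{Sz,LM}, and the lamination convex hull of the stationary problem in \cite{HL}.

The proofs have three ingredients. The necessary conditions come from the div-curl lemma of Murat and Tartar \cite{Mu,Ta}. Two of the three commutation relations that we use already appear in \cite[Section 6]{CS}, where they are applied at the boundary of the convex hull. The second ingredient is an explicit laminate with three atoms which has any given mean velocity $v\neq0$ and any given stress $R>0$. Its atoms have equal speeds exactly when $\det\Gamma(v,R)=0$, and this is why the necessary condition is sharp. The third ingredient replaces mollification, which is not available because the relaxed set is not convex. The general framework of laminates, nested hulls and Baire category is taken from \cite{MS,Ki,DS09,CS}.

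\section{The reformulation as a differential inclusion}\label{s:inclusion}

We use the variables of \cite{CS}. Let $\Sym_0^2$ be the space of symmetric trace-free $2\times2$ matrices with the operator norm, so that $\det u=-|u|^2$. We write $A^\circ$ for the trace-free part of $A$, and use the norm $|v|+|u|$ on $\R^2\times\Sym_0^2$. A \emph{subsolution} is a map $w=(v,u)\in L^\infty(\T^2;\R^2\times\Sym^2_0)$ such that
\begin{equation}\label{e:linear}
\dv u+\nabla q=0,\qquad\dv v=0
\end{equation}
for some distribution $q$. By the Calder\'on--Zygmund estimates, $q\in L^s$ for all $s<\infty$. Set
\[
J(z)=\bigl(z,(z\otimes z)^\circ\bigr),\qquad \K_r=\{J(z):|z|^2=r\},\qquad\K=\bigcup_{r\geq0}\K_r.
\]
A bounded field $v$ is a stationary flow if and only if $J(v)$ is a subsolution. Flows with $|v|^2=e$ therefore correspond to subsolutions with $w(x)\in\K_{e(x)}$ a.e.

For $r\geq0$ we substitute $R=u+\frac r2\Id-v\otimes v$ in \eqref{e:Gamma}. Since $\cof(v\otimes v)v=0$ and $\cof u=-u$, the result is
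\begin{equation}\label{e:Gammar}
\Gamma_r(v,u)=\begin{pmatrix}u+\frac r2\Id-v\otimes v&\frac r2v-uv\\[2pt] (\frac r2v-uv)^\top&\frac{r^2}4-|u|^2\end{pmatrix}.
\end{equation}
Our relaxed set is
\[
\HH_r=\bigl\{(v,u)\in\R^2\times\Sym_0^2:\ \Gamma_r(v,u)\geq0\bigr\}.
\]
From now on $e$ denotes a positive continuous function on $\T^2$.

\begin{lemma}\label{l:basic}
The sets $\HH_r$ are compact, contain $\K_r$, and have the following properties.
\begin{enumerate}
\item[(i)] If $(v,u)\in\HH_r$, then $v\otimes v-u\leq\frac r2\Id$, $|v|^2\leq r$ and $|u|\leq\frac r2$. Moreover, $(0,u)\in\HH_r$ whenever $|u|\leq\frac r2$.
\item[(ii)] If $(v,u)\in\HH_r$ and $t>0$, then $(tv,t^2u)\in\HH_{t^2r}$.
\item[(iii)] If $0\leq s<r$, then $\Gamma_r>0$ on $\HH_s$. In particular $\HH_s\subset\operatorname{int}\HH_r$.
\item[(iv)] For $0<\theta<\theta'$ there is $\gamma=\gamma(\theta,\theta')>0$ such that
\[
w\in\HH_{\theta e(x)},\quad|w'-w|\leq\gamma,\quad|x'-x|\leq\gamma\quad\Longrightarrow\quad w'\in\HH_{\theta'e(x')}.
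\]
\end{enumerate}
\end{lemma}

\begin{proof}
On $\K_r$ we have $R=0$, hence $\Gamma_r=0$. Statement (i) is read off from the diagonal blocks of \eqref{e:Gammar}, and it implies compactness. For (ii), note that $\Gamma_{t^2r}(tv,t^2u)=D\,\Gamma_r(v,u)D$ with $D=\operatorname{diag}(t,t,t^2)$. Next,
\[
\Gamma_r-\Gamma_s=\frac{r-s}2\begin{pmatrix}\Id&v\\ v^\top&\frac{r+s}2\end{pmatrix}
\]
is positive definite when $|v|^2\leq s<r$, which gives (iii). Consequently the compact set $\{(x,w):w\in\HH_{\theta e(x)}\}$ lies in the open set $\{(x,w):\Gamma_{\theta'e(x)}(w)>0\}$. This gives (iv).
\end{proof}

Theorem \ref{t:main} rests on two further properties of these sets.

\medskip
\noindent{\bf Closure Property (C).} Let $w_k$ be subsolutions with $w_k\wst w$ in $L^\infty$ and $\dist(w_k(x),\K_{e(x)})\to0$ in measure. Then $w(x)\in\HH_{e(x)}$ a.e.

\medskip
\noindent{\bf Density Property (D).} Let $0<\theta<\theta'$, and let $w$ be a subsolution with $w(x)\in\HH_{\theta e(x)}$ a.e. Then there are subsolutions $w_k=(v_k,u_k)$ with $w_k(x)\in\HH_{\theta'e(x)}$ a.e. such that
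\[
w_k\wst w,\qquad\int_{\T^2}|v_k|^2\,dx\to\theta\int_{\T^2}e\,dx.
\]

\begin{proof}[Proof of Theorem \ref{t:main}, assuming (C) and (D)]
Put $w=(v,(v\otimes v+R)^\circ)$. This is a subsolution if and only if \eqref{e:reynolds} holds. If $|v|^2+\tr R=e$, then $\Gamma_e(w)=\Gamma(v,R)$.

\smallskip
{\bf Step 1: Necessity.} Assume (a). Passing to the limit gives \eqref{e:reynolds} and $|v|^2+\tr R=e$. Property (C), applied to $J(v_k)$, gives $\Gamma(v,R)\geq0$.

\smallskip
{\bf Step 2: The space of subsolutions.} Let $X_0$ be the set of subsolutions which, for some $\theta\in(0,1)$, take values in $\HH_{\theta e(x)}$ a.e. Let $X$ be its weak* closure. By Lemma \ref{l:basic}(i), $X$ is bounded, hence compact and metrizable. Its elements $(\tilde v,\tilde u)$ are subsolutions, and they satisfy the convex constraint
\begin{equation}\label{e:convex}
\tilde u+\tfrac e2\Id-\tilde v\otimes\tilde v\geq0\quad\text{a.e.}
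\end{equation}
If (b) holds, then $w\in X$, as we see by letting $t\uparrow1$ in Lemma \ref{l:basic}(ii).

\smallskip
{\bf Step 3: Solutions are residual.} The sets
\[
X_n=\Bigl\{(\tilde v,\tilde u)\in X:\ \int_{\T^2}(e-|\tilde v|^2)\,dx<\frac1n\Bigr\},\qquad n\geq1,
\]
are open, by weak lower semicontinuity of the $L^2$ norm. By Lemma \ref{l:basic}(iii), an element of $X_0$ takes values in $\HH_{\theta e(x)}$ for all $\theta$ close to $1$. Hence (D), with $\theta<\theta'<1$, shows that each $X_n$ is dense. By Baire's theorem so is $\bigcap_{n\geq1}X_n$.

For an element of this intersection, the matrix in \eqref{e:convex} has trace $e-|\tilde v|^2=0$ a.e., and so it vanishes. Thus $w$ is a weak* limit of subsolutions $J(v_k)$ with $|v_k|^2=e$. Since $v_k\otimes v_k=(v_k\otimes v_k)^\circ+\frac e2\Id$, the flows $v_k$ generate $(v,R)$.
\end{proof}

Define the \emph{quasiconvex hull} $\K_r^{qc}$ as the set of constant states which are weak* limits of subsolutions $w_k$ with $\dist(w_k,\K_r)\to0$ in measure. Property (C) and Theorem \ref{t:main}, with $e\equiv r>0$, answer the question of \cite{CS}:
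\[
\K_r^{qc}=\HH_r.
\]
We construct the laminates needed for (D) in Section \ref{s:laminates} and prove (D) in Section \ref{s:measurable}. Property (C) and Corollary \ref{c:flux} are proved in Section \ref{s:divcurl}, and Theorem \ref{t:bounded} in Section \ref{s:bounded}.

\section{The wave-cone and laminates}\label{s:laminates}

The wave-cone of \eqref{e:linear}, as computed in \cite[Section 5]{CS}, is
\[
\Lambda=\bigl\{(\bar v,\bar u)\in\R^2\times\Sym_0^2:\ \bar v\neq0\text{ is an eigenvector of }\bar u\bigr\}.
\]
A \emph{$\Lambda$-segment} is a segment $[w_1,w_2]$ with $w_2-w_1\in\Lambda$. For a set $\U$, the class $\LL(\U)$ of \emph{laminates of finite order} consists of the probability measures obtained from a Dirac mass in $\U$ by finitely many splittings. A splitting replaces an atom lying on a $\Lambda$-segment $[w_1,w_2]\subset\U$ by atoms at $w_1$ and $w_2$ with the same total mass and barycenter. We put $\U^{(0)}=\U$ and let $\U^{(i+1)}$ be the union of $\U^{(i)}$ and all $\Lambda$-segments with endpoints in $\U^{(i)}$. The lamination convex hull is $\U^{lc}=\bigcup_i\U^{(i)}$.

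We quote the following result, in which $Q=(0,1)^2$.

\begin{proposition}[{\cite[Section 3]{CS}}]\label{p:CS}
Let $\U\subset\R^2\times\Sym_0^2$ be open, let $\sum_{i=1}^N\mu_i\delta_{w_i}\in\LL(\U)$ have barycenter $0$, and let $\eps>0$. Then \eqref{e:linear} has a solution $\omega\in C_c^\infty(Q;\R^2\times\Sym_0^2)$ with values in $\U$, such that $\omega=w_i$ on disjoint open sets $A_i\subset Q$ with $\bigl||A_i|-\mu_i\bigr|<\eps$.
\end{proposition}

The function $q$ associated with $\omega$ is constant near $\partial Q$, so we may take it to have compact support. Divergence-free fields with compact support have mean zero, and therefore $\int_Q\omega\,dx=0$.

\subsection{The geometry of $\HH_r$}

\begin{lemma}\label{l:concave}
A $\Lambda$-segment with endpoints in $\HH_r$ is contained in $\HH_r$. In particular, $\{v:(v,u)\in\HH_r\}$ is convex for each $u$.
\end{lemma}

\begin{proof}
Let $\bar w=(\bar v,\bar u)\in\Lambda$, with $\bar u\bar v=\lambda\bar v$. Then $|\bar u|^2=\lambda^2$. By \eqref{e:Gammar}, the map $t\mapsto\Gamma_r(w+t\bar w)$ is a quadratic polynomial with leading coefficient $-(\bar v,\lambda)\otimes(\bar v,\lambda)\leq0$, so it is concave. The last statement follows because $(\bar v,0)\in\Lambda$ for all $\bar v\neq0$.
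\end{proof}

For $R>0$ and $v\neq0$ we define
\begin{equation}\label{e:z}
g=R^{-1}v,\qquad b=\frac g{|g|^2},\qquad z=v+b,\qquad\beta=b\cdot R^{-1}b.
\end{equation}

\begin{lemma}\label{l:schur}
Let $R\geq0$ and $E=|v|^2+\tr R$.
\begin{enumerate}
\item[(i)] If $R=0$, then $\Gamma(v,R)=0$. If $R>0$, then $\Gamma(0,R)>0$.
\item[(ii)] If $R=\lambda n\otimes n$ with $\lambda>0$ and $|n|=1$, then $\Gamma(v,R)\geq0$ if and only if $v\in\R n$.
\item[(iii)] If $R>0$ and $v\neq0$, the Schur complement $S$ of the block $R$ in $\Gamma(v,R)$ is
\[
S=\det R\ |g|^2\bigl(|z|^2-E\bigr)=\frac{\det R}{\tr R}\Bigl(E-|R^{-1}(\cof R)v|^2\Bigr).
\]
Hence $\Gamma(v,R)\geq0$ if and only if $|z|^2\geq E$, and $\Gamma(v,R)$ is singular if and only if $|z|^2=E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) is clear. In (ii), if $v\in\R n$, the last row and column of $\Gamma$ vanish. Conversely, the quadratic form of $\Gamma$ vanishes at $(n^\perp,0)$. If $\Gamma\geq0$, this vector lies in the kernel, and so $0=n^\perp\cdot(\cof R)v=\lambda\,n^\perp\cdot v$.

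For (iii), write $\tau=\tr R$. We have $\cof R=(\det R)R^{-1}=\tau\Id-R$ and $\det(R+v\otimes v)=(1+v\cdot g)\det R$. Therefore
\[
\frac S{\det R}=1+v\cdot g-g\cdot(\cof R)g=1+2v\cdot g-\tau|g|^2=|g|^2\bigl(|b|^2+2v\cdot b-\tau\bigr),
\]
which is the first formula. The second follows from $R^{-1}(\cof R)v=\tau g-v$ and $E-|\tau g-v|^2=\tau(1+2v\cdot g-\tau|g|^2)$.
\end{proof}

The second formula in (iii) gives \eqref{e:axes}. As an illustration, it shows that $(v,0)\in\HH_r$ exactly when $|v|^2\leq r/4$. The convex hull of $\K_r$, which is given by $v\otimes v-u\leq\frac r2\Id$ (see \cite{DS10}), allows $|v|^2\leq r/2$.

\subsection{A laminate with three atoms}

The point $z$ in \eqref{e:z} is one of the three velocities of a laminate with mean velocity $v$ and stress $R$.

\begin{lemma}\label{l:three}
Let $R>0$ and $v\neq0$. Put $E=|v|^2+\tr R$, $w=(v,(v\otimes v+R)^\circ)$ and
\[
\mu=\frac1{1+\beta},\qquad m=E+\frac{E-|z|^2}\beta.
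\]
Then $m>0$ and $\mu|z|^2+(1-\mu)m=E$. Moreover, there are a unit vector $n$ and a point $w'$ on the $\Lambda$-segment $[J(-\sqrt m\,n),J(\sqrt m\,n)]$ such that
\[
w=\mu J(z)+(1-\mu)w',\qquad J(z)-w'\in\Lambda.
\]
\end{lemma}

\begin{proof}
Set
\[
v'=v-\frac b\beta,\qquad R'=\frac1{1-\mu}\Bigl(R-\frac{b\otimes b}\beta\Bigr),\qquad w'=\bigl(v',(v'\otimes v'+R')^\circ\bigr).
\]
Since $1-\mu=\mu\beta$, we have $\mu z+(1-\mu)v'=v$ and
\[
\mu\,b\otimes b+(1-\mu)\Bigl(\frac{b\otimes b}{\beta^2}+R'\Bigr)=R.
\]
These two identities give
\begin{equation}\label{e:moments}
\mu\,z\otimes z+(1-\mu)(v'\otimes v'+R')=v\otimes v+R.
\end{equation}
In particular $w=\mu J(z)+(1-\mu)w'$. Taking the trace of \eqref{e:moments} shows that $|v'|^2+\tr R'=m$ and $\mu|z|^2+(1-\mu)m=E$.

The Cauchy--Schwarz inequality $(b\cdot\eta)^2\leq\beta\,\eta\cdot R\eta$ shows that $R'\geq0$. Also $R'\neq0$, because $R$ has rank two. Hence $m>0$. For $\xi=R^{-1}b$ we have $b\cdot\xi=\beta$, and so
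\[
R'\xi=0,\qquad v'\cdot\xi=g\cdot b-1=0.
\]
Let $n$ be a unit vector orthogonal to $\xi$. Then $v'\otimes v'+R'=m\,n\otimes n$, and $v'=tn$ with $t^2\leq m$. Thus $w'$ lies on the segment joining $J(\pm\sqrt m\,n)$, whose direction $(n,0)$ belongs to $\Lambda$.

Finally,
\[
(1-\mu)(J(z)-w')=J(z)-w=(b,A^\circ),\qquad A=b\otimes b+v\otimes b+b\otimes v-R.
\]
By \eqref{e:z} we have $Rb=v/|g|^2=|b|^2v$. Therefore $Ab=(|b|^2+v\cdot b)\,b$, and $(b,A^\circ)\in\Lambda$.
\end{proof}

\begin{proposition}\label{p:hull}
Every $w\in\HH_r$ is the barycenter of a laminate in $\LL(\HH_r)$ supported in $\K_r$. Moreover, $\HH_r=\K_r^{(3)}=\K_r^{lc}$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:concave}, $\K_r^{lc}\subset\HH_r$. It therefore suffices to prove that $\HH_r\subset\K_r^{(3)}$.

First let $w=(v,u)\in\partial\HH_r$ and $R=u+\frac r2\Id-v\otimes v$. Then $|v|^2+\tr R=r$, and $\Gamma(v,R)$ is positive semidefinite and singular. We go through the cases of Lemma \ref{l:schur}. If $R=0$, then $w\in\K_r$. If $R=\lambda n\otimes n$ has rank one, then $v\in\R n$ and $v\otimes v+R=r\,n\otimes n$, so $w$ lies on the $\Lambda$-segment joining $J(\pm\sqrt r\,n)$. If $R>0$, then $v\neq0$ and $|z|^2=r$. In this case $m=r$ in Lemma \ref{l:three}, and $w\in\K_r^{(2)}$.

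Thus $\partial\HH_r\subset\K_r^{(2)}$. An interior point of the compact set $\HH_r$ lies on a $\Lambda$-segment with endpoints on $\partial\HH_r$, so it belongs to $\K_r^{(3)}$.
\end{proof}

\section{Measurable subsolutions}\label{s:measurable}

Laminates can be inserted on open sets where a subsolution is constant. In this section we create such sets while keeping the values in a slightly larger hull. The difficulty is that interpolating between two points of $\HH_r$ may lead out of $\HH_r$. By Lemma \ref{l:basic}(i) this does not happen when the velocity is zero. We therefore first make the velocity small in a thin layer, and then interpolate inside the layer. The layer is chosen almost parallel to the flow, so that a small velocity is enough to carry the flux across it.

\begin{proposition}\label{p:approx}
Let $0<\theta<\theta'$. Let $w$ be a subsolution with $w(x)\in\HH_{\theta e(x)}$ for all $x$ in a set $G$ of full measure. Let $F$ be a bounded measurable map from $\T^2$ to a Euclidean space, and let $0<\eps<1$. Then there are a subsolution $\tilde w$ with $\tilde w(x)\in\HH_{\theta'e(x)}$ a.e., finitely many points $x_j\in G$, and disjoint open sets $O_j\subset B_\eps(x_j)$ such that
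\[
\tilde w=w(x_j)\text{ on }O_j,\qquad\sum_j|O_j|>1-\eps,\qquad\sum_j\int_{O_j}|F-F(x_j)|\,dx<\eps.
\]
\end{proposition}

\begin{proof}
Fix $\theta_1\in(\theta,\theta')$. Let $\gamma_1=\gamma(\theta,\theta_1)$ and $\gamma_2=\gamma(\theta_1,\theta')$ be as in Lemma \ref{l:basic}(iv).

\smallskip
{\bf Step 1: Reduction to a local statement.} Let $x_0\in G$ be an $L^4$-Lebesgue point of $(v,u,q)$ and of $F$, and write $w_0=(v_0,u_0)=w(x_0)$. We claim the following for all sufficiently small $\rho$. One can modify $w$ and $q$ in a compact subset of $B_\rho(x_0)$ so that the result is a subsolution, takes values in $\HH_{\theta'e(x)}$ a.e., and equals $w_0$ on an open subset of $B_\rho(x_0)$ of measure greater than $(1-\frac\eps2)|B_\rho|$.

The proposition follows from this claim. Indeed, by Vitali's covering theorem there are finitely many disjoint such discs $B_{\rho_j}(x_j)$, of total measure greater than $1-\frac\eps2$, with $\rho_j<\eps$, on each of which the average of $|F-F(x_j)|$ is less than $\eps$.

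To prove the claim we take $\rho\leq\gamma_1$ and use the variable $y=(x-x_0)/\rho$ in the unit disc $B$. Since $v$ and the symmetric matrix $u+q\,\Id$ are divergence-free, on $B$ we can write
\[
v=\nabla^\perp\psi,\qquad u+q\,\Id=\cof D^2\phi,
\]
with $\psi$ Lipschitz and $\phi\in W^{2,4}$. Conversely, these formulas turn any pair of potentials into a solution of \eqref{e:linear}. Let $\psi_0$ and $\phi_0$ be the linear and the quadratic potential of the constant triple $(v_0,u_0,q(x_0))$. After adding a constant to $\psi$ and an affine function to $\phi$, the inequalities of Poincar\'e and Morrey give
\begin{equation}\label{e:blowup}
\eta(\rho):=\|\psi-\psi_0\|_{C^0(B)}+\|\phi-\phi_0\|_{C^1(B)}\to0\qquad\text{as }\rho\to0.
\end{equation}

\smallskip
{\bf Step 2: A layer with small velocity.} Choose $a_1,a_2\in\R^2$ with $|a_i|\leq\gamma_1$ such that $\nabla\psi_0-a_1$ and $\nabla\psi_0-a_2$ are linearly independent. Equally spaced level lines of the two functions $\psi_0(y)-a_i\cdot y$ divide the plane into parallelograms. If the spacing is small enough, there is a finite union $P\subset B$ of closed parallelograms with $|P|>(1-\frac\eps4)|B|$. We then have
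\[
\partial P\subset\bigcup_{j=1}^N\{\psi_0=\ell_j\},
\]
where the $\ell_j$ are affine functions with $\nabla\ell_j\in\{a_1,a_2\}$. For $h>0$ set
\[
L_h=\bigcup_{j=1}^N\{y\in B:|\psi_0(y)-\ell_j(y)|<h\}.
\]
This is an open neighbourhood of $\partial P$, and its closure has measure $O(h)$. For a Lipschitz function $f$ on $B$ define
\[
T_jf=\ell_j+\operatorname{sign}(f-\ell_j)\bigl(|f-\ell_j|-2^jh\bigr)_+,\qquad T=T_N\circ\dots\circ T_1.
\]
The operator $T$ has the following properties.
\begin{enumerate}
\item[(T1)] $|Tf-f|\leq2^{N+1}h$ and $|Tf-T\tilde f|\leq|f-\tilde f|$ pointwise.
\item[(T2)] $\nabla Tf\in\{\nabla f,a_1,a_2\}$ a.e.
\item[(T3)] If $\|f-\psi_0\|_{C^0(B)}\leq h$, then $\nabla Tf\in\{a_1,a_2\}$ a.e. in $L_h$.
\item[(T4)] $\nabla T\psi_0=\nabla\psi_0$ outside the closure of $L_{2^{N+1}h}$.
\end{enumerate}
To see this, note that $T_j$ is a pointwise contraction which moves values by at most $2^jh$. It replaces $f$ by $\ell_j$ on $\{|f-\ell_j|\leq2^jh\}$ and does not change the gradient elsewhere. This gives (T1) and (T2). The first $j-1$ operators together move values by at most $(2^j-2)h$. Under the hypothesis of (T3) it follows that $T_j\cdots T_1f=\ell_j$ on the $j$-th strip of $L_h$, and the later operators keep the gradient in $\{a_1,a_2\}$ there. At the points considered in (T4) we have $|T_{j-1}\cdots T_1\psi_0-\ell_j|>2^jh$ for every $j$, so the gradient is never changed.

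\smallskip
{\bf Step 3: Gluing.} Fix $\chi\in C_c^\infty(B;[0,1])$ with $\chi=1$ on $P$. Choose $h$ so small that $2^{N+1}h\|\nabla\chi\|_{C^0}\leq\gamma_2/2$ and that the open set
\[
O=\operatorname{int}P\setminus\overline{L_{2^{N+1}h}}
\]
has measure greater than $(1-\frac\eps2)|B|$. Then choose $\sigma\in C_c^\infty(\operatorname{int}P;[0,1])$ with $\sigma=1$ on the compact set $P\setminus L_h$. None of these choices depends on $\rho$. Define
\[
\tilde\psi=\sigma\,T\psi_0+(\chi-\sigma)\,T\psi+(1-\chi)\psi,\qquad\tilde\phi=\sigma\phi_0+(1-\sigma)\phi,
\]
and let $\tilde w=(\nabla^\perp\tilde\psi,(\cof D^2\tilde\phi)^\circ)$. The potentials are unchanged near $\partial B$. By (T4), $\tilde w=w_0$ on $O$.

Let $\hat w=(\hat v,\hat u)$ be the part of $\tilde w$ in which no derivative falls on a cutoff:
\[
\hat v=\sigma\nabla^\perp T\psi_0+(\chi-\sigma)\nabla^\perp T\psi+(1-\chi)v,\qquad\hat u=\sigma u_0+(1-\sigma)u.
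\]
The remaining part of the velocity is $(T\psi_0-T\psi)\nabla^\perp\sigma+(T\psi-\psi)\nabla^\perp\chi$. Hence, by (T1),
\[
|\tilde w-\hat w|\leq\frac{\gamma_2}2+C\|\sigma\|_{C^2}\,\eta(\rho).
\]
By \eqref{e:blowup}, for all small $\rho$ we have $|\tilde w-\hat w|\leq\gamma_2$ and $\eta(\rho)\leq h$.

\smallskip
{\bf Step 4: The constraint.} By the choice of $\gamma_2$, it remains to show that $\hat w\in\HH_{\theta_1e(x)}$ a.e. We use Lemma \ref{l:basic}(i) and (iv), recalling that $|x-x_0|\leq\gamma_1$.

Where $\sigma=0$, we have $\hat u=u$, and by (T2) $\hat v$ lies on a segment $[v,a_i^\perp]$. The states $(v,u)$ and $(0,u)$ belong to $\HH_{\theta e(x)}$. Hence $(v,u)$ and $(a_i^\perp,u)$ belong to $\HH_{\theta_1e(x)}$, and by Lemma \ref{l:concave} so does $\hat w$.

Where $\sigma=1$, the state $\hat w$ is $w_0$ or $(a_i^\perp,u_0)$. It is therefore within distance $\gamma_1$ of $\HH_{\theta e(x_0)}$, and so belongs to $\HH_{\theta_1e(x)}$.

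Where $0<\sigma<1$, we are in $P\cap L_h$. There $\chi=1$, and (T3) gives $|\hat v|\leq\gamma_1$. Since $|\hat u|\leq\max\{|u|,|u_0|\}$, the state $(0,\hat u)$ belongs to $\HH_{\theta e(x)}$ or to $\HH_{\theta e(x_0)}$. In either case $\hat w\in\HH_{\theta_1e(x)}$.
\end{proof}

We can now realize a field of laminates, keeping track of its energy. No measurability of $x\mapsto\nu_x$ is needed.

\begin{proposition}\label{p:generate}
Let $0<\theta<\theta'$, let $w$ be a subsolution, and let $E\in L^\infty(\T^2)$. Suppose that for a.e. $x$ there is a laminate $\nu_x\in\LL(\HH_{\theta e(x)})$, supported in $\K$, with barycenter $w(x)$ and with $\int|\tilde v|^2\,d\nu_x(\tilde v,\tilde u)=E(x)$. Then there are subsolutions $w_k=(v_k,u_k)$ and open sets $\Omega_k$ such that
\begin{enumerate}
\item[(i)] $w_k(x)\in\HH_{\theta'e(x)}$ a.e.;
\item[(ii)] $|\Omega_k|\to1$, and on $\Omega_k$ the map $w_k$ is locally constant with values in $\K$;
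\item[(iii)] $w_k\wst w$ and $|v_k|^2\wst E$ in $L^\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ be the set where $\nu_x$ exists; on it $w(x)\in\HH_{\theta e(x)}$. Let $\gamma=\gamma(\theta,\theta')$ and $0<\eps<\min\{\gamma,1\}$. Apply Proposition \ref{p:approx} with $F=(w,E)$.

For each $j$, apply Proposition \ref{p:CS} to the laminate $\nu_{x_j}$ and the open $\gamma$-neighbourhood of $\HH_{\theta e(x_j)}$, both translated by $-w(x_j)$. We obtain a solution $\omega_j\in C_c^\infty(Q)$ of \eqref{e:linear} with mean zero, such that $w(x_j)+\omega_j$ takes values in that neighbourhood. We can also arrange that $w(x_j)+\omega_j$ is locally constant with values in $\K$ on an open set of measure greater than $1-\eps$, and that the mean square of its velocity differs from $E(x_j)$ by less than $\eps$.

For $n\in\mathbb N$, add a rescaled copy of $\omega_j$ to $\tilde w$ in each square of the grid of side $1/n$ which is contained in $O_j$. The result $w^n=(v^n,u^n)$ is a subsolution. It satisfies (i), because $O_j\subset B_\gamma(x_j)$. For large $n$ it is locally constant with values in $\K$ on an open set of measure greater than $1-2\eps$.

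As $n\to\infty$, the pair $(w^n,|v^n|^2)$ converges weakly*, and on $O_j$ its limit is within $\eps$ of $F(x_j)$. All the functions involved are bounded independently of $\eps$. The limit is therefore within $C\eps$ of $F$ in $L^1(\T^2)$. Letting $\eps\to0$ and passing to a diagonal sequence finishes the proof.
\end{proof}

\begin{corollary}
Property (D) holds.
\end{corollary}

\begin{proof}
By Proposition \ref{p:hull}, Proposition \ref{p:generate} applies with $E=\theta e$.
\end{proof}

\section{Constraints on the Reynolds stress}\label{s:divcurl}

Write $a\wedge b=a_1b_2-a_2b_1$. The div-curl lemma \cite{Mu,Ta} states that if $a_k\rightharpoonup a$ and $b_k\rightharpoonup b$ in $L^2(\T^2;\R^2)$, and if $\dv a_k$ and $\dv b_k$ are precompact in $H^{-1}$, then $a_k\wedge b_k\to a\wedge b$ in distributions.

We apply it to approximate solutions. Let $v_k$ be a bounded sequence in $L^\infty$ which generates $(v,R)$ and satisfies
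\begin{equation}\label{e:approximate}
\dv(v_k\otimes v_k)+\nabla p_k=\dv F_k,\qquad\dv v_k=0,\qquad F_k\to0\text{ in }L^2.
\end{equation}
The part $\Delta^{-1}\dv\dv F_k$ of the pressure tends to zero in $L^2$ and can be absorbed into $F_k$. We may thus assume that $p_k=-\Delta^{-1}\dv\dv(v_k\otimes v_k)$. Then $p_k\rightharpoonup p$ in $L^s$ for every $s<\infty$.

A subsequence of $(v_k,p_k)$ generates a Young measure, which represents the weak limits of all polynomials in $(v_k,p_k)$. For a fixed $x$ we regard this measure as the law of a random vector $(V,P)$, and write $\langle\cdot\rangle$ for the expectation. Thus $\langle V\rangle=v$, $\langle P\rangle=p$, and $V$ has covariance matrix $R$.

\begin{lemma}\label{l:cov}
For a.e. $x$,
\begin{align}
\Cov(P,V)&=(\cof R)v,\label{e:cov1}\\
\Var P+\Cov(P,|V|^2)&=\det(R+v\otimes v).\label{e:cov2}
\end{align}
\end{lemma}

\begin{proof}
The matrices $\Sigma_k=v_k\otimes v_k+p_k\Id$ converge weakly in $L^2$ to $\Sigma=v\otimes v+R+p\,\Id$, and $\dv\Sigma_k\to0$ in $H^{-1}$. Apply the div-curl lemma to each pair among $v_k$ and the two rows of $\Sigma_k$. This gives
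\[
(\cof\Sigma_k)v_k\rightharpoonup(\cof\Sigma)v,\qquad\det\Sigma_k\rightharpoonup\det\Sigma.
\]
Now $(\cof\Sigma_k)v_k=p_kv_k$ and $\det\Sigma_k=p_k^2+p_k|v_k|^2$. Hence
\[
\langle PV\rangle=pv+(\cof R)v,\qquad\langle P^2+P|V|^2\rangle=p^2+p\langle|V|^2\rangle+\det(R+v\otimes v),
\]
as claimed.
\end{proof}

\begin{corollary}
Property (C) holds.
\end{corollary}

\begin{proof}
Let $w_k=(v_k,u_k)$ and $w=(v,u)$ be as in (C). Then $F_k=(v_k\otimes v_k)^\circ-u_k$ and $|v_k|^2-e$ tend to zero in $L^2$. Thus \eqref{e:approximate} holds, and $v_k$ generates $(v,R)$ with $R=u+\frac e2\Id-v\otimes v$. Moreover $|V|^2=e(x)$ almost surely, so $\Cov(P,|V|^2)=0$. By Lemma \ref{l:cov}, $\Gamma_e(w)=\Gamma(v,R)$ is the covariance matrix of $(V,P)$. It is therefore positive semidefinite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:flux}]
The limit of the fluxes $j_k=(p_k+\frac e2)v_k$ is given by \eqref{e:cov1}. Suppose that along a subsequence $\dv j_k$ is bounded as a measure. It is then precompact in $W^{-1,3/2}$. It is also bounded in $W^{-1,4}$, so by interpolation it is precompact in $H^{-1}$. Since $j_k\wedge v_k=0$, the div-curl lemma gives $0=\bigl((\cof R)v\bigr)\wedge v=-(Rv)\wedge v$ a.e.
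\end{proof}

\section{The case of bounded speed}\label{s:bounded}

\begin{proof}[Proof of Theorem \ref{t:bounded}]
Write $\tau=\tr R$ and $E=|v|^2+\tau$.

\smallskip
{\bf Step 1: Necessity.} Let $|v_k|\leq M$, and let $(V,P)$ be as in Section \ref{s:divcurl}. Let $V'$ be an independent copy of $V$. Then
\[
\det(R+v\otimes v)=\tfrac12\langle(V\wedge V')^2\rangle,\qquad\Var|V|^2=\tfrac12\bigl\langle(|V|^2-|V'|^2)^2\bigr\rangle.
\]
We also have $4(V\wedge V')^2+(|V|^2-|V'|^2)^2=|V-V'|^2|V+V'|^2$ and $\langle|V-V'|^2\rangle=2\tau$. So \eqref{e:cov2} yields
\begin{align*}
\Var\bigl(P+\tfrac12|V|^2\bigr)&=\det(R+v\otimes v)+\tfrac14\Var|V|^2\\
&=\tfrac18\bigl\langle|V-V'|^2|V+V'|^2\bigr\rangle\leq M^2\tau.
\end{align*}
Since $|V-v|\leq2M$, we have $\Var(\frac12|V-v|^2)\leq\frac14\langle|V-v|^4\rangle\leq M^2\tau$ as well. Up to a constant, the difference of these two random variables is $Z=P+v\cdot V$. Hence $\Var Z\leq4M^2\tau$.

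On the other hand, \eqref{e:cov1} gives $\Cov(Z,V)=(\cof R)v+Rv=\tau v$. By the Cauchy--Schwarz inequality,
\[
\tau^2(v\cdot\xi)^2\leq4M^2\tau\ \xi\cdot R\xi\qquad\text{for all }\xi\in\R^2.
\]
This is \eqref{e:kappa} with $\kappa=4M^2$, the case $\tau=0$ being trivial.

\smallskip
{\bf Step 2: Laminates with bounded speed.} Now assume \eqref{e:kappa}. Put $r_0=\|E\|_{L^\infty}+\kappa$, which we may assume to be positive, and $w=(v,u)$ with $u=(v\otimes v+R)^\circ$. We claim that for a.e. $x$ there is a laminate in $\LL(\HH_{r_0})$, supported in $\K$, with barycenter $w(x)$ and mean square velocity $E(x)$.

If $\Gamma(v,R)\geq0$, then $w\in\HH_E\subset\HH_{r_0}$, and Proposition \ref{p:hull} provides the laminate. By Lemma \ref{l:schur} this includes all points where $R$ is singular, because for $R\neq0$ condition \eqref{e:kappa} forces $v$ into the range of $R$.

At the remaining points, Lemma \ref{l:schur} gives $R>0$, $v\neq0$ and $|z|^2<E$, in the notation of \eqref{e:z}. Here we use the laminate of Lemma \ref{l:three}, and we have to estimate $m$. Since $v\cdot b>0$,
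\[
E-|z|^2=\tau-2v\cdot b-|b|^2\leq\tau.
\]
From $b\cdot R^{-1}v=1$ and the Cauchy--Schwarz inequality we get $1/\beta\leq v\cdot g$. Testing \eqref{e:kappa} with $g$ gives $\tau\,v\cdot g\leq\kappa$. Altogether $m\leq E+\kappa\leq r_0$. The three atoms thus lie in $\HH_{r_0}$. By Lemma \ref{l:concave}, so do the two $\Lambda$-segments. This proves the claim.

\smallskip
{\bf Step 3: Exact solutions.} Fix $r>r_0$. Apply Proposition \ref{p:generate} with $e\equiv1$, $\theta=r_0$ and $\theta'=r$. We obtain subsolutions $w_k=(v_k,u_k)$ with values in $\HH_r$, and open sets $\Omega_k$. On $\Omega_k$ we have $v_k\otimes v_k=u_k+\frac12|v_k|^2\Id$. Therefore
\[
v_k\otimes v_k\wst u+\tfrac12E\,\Id=v\otimes v+R,
\]
and $v_k$ generates $(v,R)$.

Choose $\chi_k\in C_c(\Omega_k)$ with $0\leq\chi_k<1$ and $\int\chi_k\,dx\to1$, and put
\[
e_k=(1-\chi_k)\,r+\chi_k|v_k|^2.
\]
This function is positive, and it is continuous because $v_k$ is locally constant on $\Omega_k$. It satisfies $|v_k|^2\leq e_k\leq r$. Outside $\Omega_k$ we have $e_k=r$, and on $\Omega_k$ we have $w_k\in\K_{|v_k|^2}\subset\HH_{e_k}$. Hence $w_k(x)\in\HH_{e_k(x)}$ a.e.

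By Theorem \ref{t:main} there are stationary flows $v_{k,l}$ with $|v_{k,l}|^2=e_k$ and $v_{k,l}\wst v_k$ as $l\to\infty$. They satisfy
\[
\lim_{l\to\infty}\|v_{k,l}-v_k\|_{L^2}^2=\int_{\T^2}(e_k-|v_k|^2)\,dx\leq r\int_{\T^2}(1-\chi_k)\,dx.
\]
The right-hand side tends to zero as $k\to\infty$. A diagonal sequence of these flows therefore generates $(v,R)$, and their squared speed is at most $r$.

Multiplying by $t=\sqrt{r_0/r}$, we obtain stationary flows with squared speed at most $r_0$ which generate $(tv,t^2R)$. We let $r\downarrow r_0$ and take a diagonal sequence once more.
\end{proof}

\end{document}
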